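\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\angb}[2]{\langle #1, #2\rangle}
\newcommand{\Wh}{\mathsf{Wh}_\psi}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sct}{\mathrm{sc}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\OF}{\mathcal{O}^\digamma}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}

\title[Theta representations and finite principal series]{Whittaker functionals of theta representations via finite principal series}
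\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11F70; Secondary 22E50}
\keywords{Covering groups, theta representations, Whittaker functionals, finite principal series}

\begin{abstract}
Gao showed that the Whittaker dimension of a theta representation of an unramified Brylinski--Deligne cover lies between two counts of Weyl orbits. We give a short proof in full generality. It restricts the representation to a maximal compact subgroup and uses a single rank-one integral, which is a geometric series. No Gauss sum is evaluated, no braid relation is checked, and no Hecke algebra is needed. The argument also describes how the dimension varies with the exceptional character. Gao's classification of distinguished theta representations then becomes a count of points in an alcove. The count shows that the twelve-fold cover of $\mathrm{Spin}_9$ must be added to his list.
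\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $\wt G$ be an $n$-fold Brylinski--Deligne cover of a split reductive group over a $p$-adic field, with $p\nmid n$. Its theta representations $\Theta(\wt G,\chi)$ are the analogues of the trivial representation of a linear group, but they may carry many Whittaker functionals. Kazhdan and Patterson \cite{KP} counted these functionals for their covers of $\mathrm{GL}_r$, and Gao \cite{Ga1} bounded the dimension on both sides for all unramified covers.

The method of \cite{KP,Ga1}, revisited in \cite{Li}, has three stages. One shows that the kernel of the long intertwining operator is generated by the images of the rank-one operators. One then computes the local coefficient matrices, obtaining linear equations whose coefficients involve Gauss sums and signs. To solve these equations in general, one checks braid relations for the coefficients, one rank-two root system at a time. The dimension formulas of \cite{Ga3} rest on this work. A second method, due to Gao, Gurevich and Karasiewicz \cite{GGK}, determines the pro-$p$ Iwahori--Hecke algebra and the Gelfand--Graev module over it. That algebra is also used in \cite{KOW} to describe the restrictions of theta representations to parahoric subgroups.

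The work closest to ours is the note of Karasiewicz \cite{Kar}. He observes that each free Weyl orbit gives an irreducible generic principal series of a finite group, and deduces a lower bound for every irreducible Iwahori-spherical representation. Our lower bound uses the same idea. His two inputs are Moy--Prasad theory for covers and a Hecke module isomorphism from \cite{GGK}, and he does not treat the upper bound. Here each input is replaced by a direct argument of a few lines, and both bounds are read off from one embedding (Proposition \ref{P:embed}).

\subsection{Main results}
The notation is explained in \S\ref{S:setup}. Our main purpose is to prove the following result, which is \cite[Theorem 1.1]{Ga1}.

\begin{thm}\label{T:1}
For every unramified Brylinski--Deligne cover $\wt G$ and every unramified exceptional character $\chi$,
\[
|\wp_{Q,n}(\OF_{Q,n})|\ \le\ \dim\Wh(\Theta(\wt G,\chi))\ \le\ |\wp_{Q,n}(\OF_{Q,n,\sct})|.
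\]
\end{thm}

The proof occupies \S\S\ref{S:finite}--\ref{S:bounds}. We compute the Whittaker dimension in the invariants of a congruence subgroup, on which a finite group acts. These invariants have one summand for each Weyl orbit in $Y/Y_{Q,n}$, and each summand is a nonzero submodule of a single finite principal series. It therefore contributes at most $1$, and exactly $1$ when that principal series is irreducible. Orbits that meet a wall contribute nothing, because $q$ is not a sum of $q-1$ roots of unity.

Beyond the basic structure of $\wt G$ and the definition of $\Theta(\wt G,\chi)$ as a Langlands quotient, we quote only two facts, both about full principal series: Rodier's heredity and the Gindikin--Karpelevich formula. No result of \cite{Ga1} is used.

In \S\ref{S:dep} we determine, for each remaining orbit, the shape of the set of characters to which it contributes. This leads in \S\S\ref{S:A}--\ref{S:G} to the classification below. A theta representation is \emph{distinguished} if its Whittaker dimension is $1$.

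\begin{thm}\label{T:2}
Let $\wt G$ be the $n$-fold cover, with $Q=1$ on short coroots, of a simply-connected group of one of the types below. In type $\mathrm A_r$ assume $n\le r+2$. Then $\wt G$ has a distinguished theta representation exactly in the following cases:
\[
\begin{cases}
\mathrm A_r,\ r\ge1: & n=r+1,\ r+2;\\
\mathrm C_r,\ r\ge2: & n=2r+1,\ 4r-2,\ 4r,\ 4r+2;\\
\mathrm B_r,\ r\ge3: & n=2r+1,\ 2r+2,\quad\text{or }(r,n)=(4,12);\\
\mathrm G_2: & n=7,\ 12.
\end{cases}
\]
In type $\mathrm C_r$ with $n=4r$, both exceptional characters give distinguished representations. In every other listed case exactly one does.
\end{thm}

This is \cite[Theorem 1.2]{Ga1} with one correction: type $\mathrm B_4$ with $n=12$ is missing there (see Remark \ref{R:B4}). The assumption in type $\mathrm A_r$ is removed in Remark \ref{R:A}. We do not rederive the supplementary formulas of \cite{Ga1} that express the distinguishing characters through Gauss sums and Weil indices.

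\section{Basic set-ups}\label{S:setup}

\subsection{Structural facts on $\wt G$}
Let $F$ be a finite extension of $\mathbf Q_p$, with ring of integers $O$, maximal ideal $\p=\varpi O$ and residue field $\kappa$ of order $q$. We give $O$ volume $1$. Let $G$ be the group of $F$-points of a pinned split connected reductive group. We write $B=TU$ and $B^-$ for the standard Borel subgroup and its opposite, $Y$ for the cocharacter lattice, $\Phi\supseteq\Delta$ for the roots and simple roots, and $K$ for the group of $O$-points. The Weyl group $W$ has simple reflections $w_\alpha$ and longest element $w_0$.

Assume $p\nmid n$ and $\mu_n\subseteq F^\times$, and fix an embedding of $\mu_n$ in $\C^\times$. The $n$-th Hilbert symbol is written $(-,-)$. The map $u\mapsto(\varpi,u)$ on $O^\times$ is a character of $\kappa^\times$ of order exactly $n$.

Let $\wt G$ be a Brylinski--Deligne extension of $G$ by $\mu_n$, with $W$-invariant quadratic form $Q$ on $Y$ and bilinear form $B_Q$. Invariance gives $B_Q(y,\alpha^\vee)=Q(\alpha^\vee)\angb{y}{\alpha}$. A bar over a subgroup of $G$ denotes its preimage. The cover is assumed \emph{unramified}: a splitting over $K$ is fixed, and we regard $K$ as a subgroup of $\wt G$. Unipotent subgroups lift canonically. Pro-$p$ subgroups lift uniquely since $p\nmid n$, so their lifts are compatible with conjugation and with the other splittings.

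Let $\wt e_\alpha$ be the lifted root homomorphisms, and put
\[
\wt w_\alpha(a)=\wt e_\alpha(a)\,\wt e_{-\alpha}(-a^{-1})\,\wt e_\alpha(a),\qquad
\wt h_\alpha(a)=\wt w_\alpha(a)\,\wt w_\alpha(1)^{-1}.
\]
These elements lie in $K$ if $a\in O^\times$. By \cite{BD} (see also \cite{GG}), with $[s,t]=sts^{-1}t^{-1}$ computed on arbitrary lifts,
\begin{equation}\label{E:str}
[y(a),z(b)]=(a,b)^{B_Q(y,z)},\qquad
\wt h_\alpha(a)\,\wt h_\alpha(b)=(a,b)^{Q(\alpha^\vee)}\,\wt h_\alpha(ab).
\end{equation}

Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$ and
\[
Y_{Q,n}=\{y\in Y: B_Q(y,Y)\subseteq n\Z\},\qquad
Y_{Q,n}^{\sct}=\sum_{\alpha\in\Phi}\Z\, n_\alpha\alpha^\vee,\qquad
\Omega=Y_{Q,n}/Y_{Q,n}^{\sct}.
\]
The $\alpha/n_\alpha$ form a root system with coroots $n_\alpha\alpha^\vee$, and they take integer values on $Y_{Q,n}$. In particular $W$ acts trivially on $\Omega$. The center $Z(\wt T)$ is the preimage of the image of $Y_{Q,n}\otimes F^\times$ in $T$.

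\subsection{Theta representations $\Theta(\wt G,\chi)$}
Let $\chi$ be a genuine character of $Z(\wt T)$ that is unramified, meaning trivial on $Z(\wt T)\cap K$. Extend it trivially across $T\cap K$ and induce to $\wt T$. The result $i(\chi)$ is the unique irreducible representation of $\wt T$ with central character $\chi$. If $\phi_0\neq0$ is its $(T\cap K)$-fixed vector and $\s_y$ is any lift of $y(\varpi)$, then the vectors $\s_y^{-1}\phi_0$, with $y$ running over representatives of
\[
\XX=Y/Y_{Q,n},
\]
form a basis. Let $I(\chi)$ be the normalized induction of $i(\chi)$ from $\wt B$ to $\wt G$, and let $f_0$ be its $K$-fixed vector with $f_0(1)=\phi_0$.

Put $\chi_\beta=\chi(\wt h_\beta(\varpi^{n_\beta}))$ for $\beta\in\Phi$. All symbols $(a,\varpi^{n_\beta})^{Q(\beta^\vee)}$ are trivial, so Steinberg's relations \cite[\S6]{St} give $({}^w\chi)_\beta=\chi_{w^{-1}\beta}$ and $\chi_{-\beta}=\chi_\beta^{-1}$, just as for linear groups.

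Fix a character $\psi$ of $F$ with conductor $O$. We also write $\psi$ for the character of $U$ that sends $e_\alpha(u)$ to $\psi(u)$ for every $\alpha\in\Delta$. For a smooth representation $V$, the space $\Wh(V)$ of Whittaker functionals is the dual of the space of coinvariants $V_{U,\psi}$. The two quoted facts are as follows.

\begin{enumerate}
\item[(F1)] \emph{Heredity} (\cite{Rod}, \cite{Ban}, \cite[\S6]{Mc2}). Let $\dot w_0$ represent $w_0$. There is an isomorphism $I(\chi)_{U,\psi}\simeq i(\chi)$ which, on functions supported in the open Bruhat cell, is given by $f\mapsto\int_U f(\dot w_0u)\psi(u)^{-1}du$. (The other cells in the Bruhat filtration have no coinvariants.)
\item[(F2)] \emph{The Gindikin--Karpelevich formula} (\cite[\S7]{Mc1}, \cite[Theorem 12.1]{Mc2}, \cite{Ga2}). The operator $T_{w,\chi}:I(\chi)\to I({}^w\chi)$ given by $\int_{U\cap wU^-w^{-1}}f(w^{-1}ug)\,du$ continues meromorphically in $\chi$. It is regular if no $\chi_\beta$ equals $1$, and
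\[
T_{w,\chi}f_0=\prod_{\beta>0,\ w\beta<0}\frac{1-q^{-1}\chi_\beta}{1-\chi_\beta}\cdot f_0 .
\]
\end{enumerate}

The character $\chi$ is \emph{exceptional} if $\chi_\alpha=q^{-1}$ for all $\alpha\in\Delta$. Such characters exist because the $n_\alpha\alpha^\vee$ with $\alpha\in\Delta$ are linearly independent, and they form a torsor under $\Hom(\Omega,\C^\times)$. For exceptional $\chi$ put $\chi'={}^{w_0}\chi$. The theta representation $\Theta=\Theta(\wt G,\chi)$ is the image of $T_{w_0,\chi}$. It is the Langlands quotient of $I(\chi)$, hence irreducible \cite{BJ}. Thus we have
\begin{equation}\label{E:sandwich}
I(\chi)\twoheadrightarrow\Theta\hookrightarrow I(\chi'),
\end{equation}
and we regard $\Theta$ as a subspace of $I(\chi')$.

Since $|\chi_\beta|<1$ for $\beta>0$, (F2) shows that $\Theta$ contains the vector $f_0$ of $I(\chi')$, which therefore generates it. For $\alpha\in\Delta$ we have $\chi'_\alpha=q$, so $T_{w_\alpha,\chi'}f_0=0$ by (F2). Hence
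\begin{equation}\label{E:kill}
T_{w_\alpha,\chi'}(\Theta)=0\qquad\text{for all }\alpha\in\Delta.
\end{equation}

\subsection{Conventions on orbits}\label{S:orbits}
Let $\rho$ be half the sum of the positive coroots, and put $y_\rho=y-\rho$. We let $W$ act on $Y$ and on $\XX$ by $w[y]=w(y_\rho)+\rho$, so that
\[
w_\alpha[y]=y-\angb{y_\rho}{\alpha}\alpha^\vee=w_\alpha(y)+\alpha^\vee\qquad(\alpha\in\Delta).
\]
As in \cite{Ga1}, $\OF_{Q,n}$ and $\OF_{Q,n,\sct}$ denote the sets of free orbits in $Y$ that map injectively to $Y/Y_{Q,n}$ and to $Y/Y^{\sct}_{Q,n}$ respectively, and $\wp_{Q,n}:Y\to\XX$ is the projection.

Call $y$ \emph{regular} if $\angb{y_\rho}{\beta}\notin n_\beta\Z$ for all $\beta\in\Phi$. This depends only on the orbit of $y$ in $\XX$. In the affine Weyl group $W_{\rm aff}=Y^{\sct}_{Q,n}\rtimes W$, the stabilizer of a point of $Y\otimes\R$ is generated by the reflections it contains \cite[V, \S3.3]{Bou}. So $y$ is regular if and only if $y_\rho$ has trivial stabilizer in $W_{\rm aff}$, that is, if and only if the orbit of $y$ belongs to $\OF_{Q,n,\sct}$. Consequently
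\begin{equation}\label{E:orbits}
\wp_{Q,n}(\OF_{Q,n})=\{\text{free orbits in }\XX\},\qquad
\wp_{Q,n}(\OF_{Q,n,\sct})=\{\text{regular orbits in }\XX\}.
\end{equation}

\section{Bounds for $\dim\Wh(\Theta(\wt G,\chi))$}

\subsection{Finite principal series}\label{S:finite}
We use the maximal compact subgroup adapted to the conductor of $\psi$. Let $K'$ be the conjugate of $K$ by the element $\rho(\varpi)^{-1}$ of the adjoint torus, and let $K'_1$ be its first congruence subgroup, a pro-$p$ group. Then $G=BK'$ and $T\cap K'=T\cap K$. For $\alpha\in\Delta$ put
\[
x_{\pm\alpha}(u)=\wt e_{\pm\alpha}(\varpi^{\mp1}u),\qquad
\dot w_\alpha=\wt w_\alpha(\varpi^{-1})=\wt h_\alpha(\varpi^{-1})\,\wt w_\alpha(1).
\]
The element $x_{\pm\alpha}(u)$ lies in $\wt{K'}$ for $u\in O$ and in $K'_1$ for $u\in\p$. In particular $\dot w_\alpha\in\wt{K'}$. Choose representatives $\dot w\in\wt{K'}$ for the other elements of $W$.

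The finite group $\sG=\wt{K'}/K'_1$ is a central extension by $\mu_n$ of the split reductive group over $\kappa$. We do not need it to split. Let $\sT$ and $\sU$ be the images of $\wt{T\cap K}$ and $U\cap K'$, and put $\sB=\sT\sU$. Then $\sG=\bigsqcup_w\sB\dot w\sU$. The character $\psi$ descends to $\sU$ and is nontrivial on every simple root group. For a $\sG$-module $M$, let $M^\psi$ be the subspace on which $\sU$ acts by $\psi$.

Let $\tau=i(\xi)$ for any unramified genuine character $\xi$, and put $\tau_y=\C\,\s_y^{-1}\phi_0$, so that $\tau=\bigoplus_{y\in\XX}\tau_y$. By \eqref{E:str}, the abelian group $\sT$ acts on $\tau_y$ through the genuine character $\theta_y$ given on $T\cap K$ by
\[
\theta_y(z(u))=(\varpi,u)^{B_Q(y,z)}\qquad(z\in Y,\ u\in O^\times).
\]
These characters are distinct for distinct $y\in\XX$. Restriction of functions to $\wt{K'}$ gives
\begin{equation}\label{E:dec}
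I(\xi)^{K'_1}=\bigoplus_{y\in\XX}P_y,\qquad P_y=\mathrm{Ind}_{\sB}^{\sG}\,\tau_y .
\end{equation}
We write $f_y$ for the component of $f$ in $P_y$.

\begin{lm}\label{L:finite}
Let $y,y'\in\XX$.
\begin{enumerate}
\item[(a)] $\dim\Hom_{\sG}(P_y,P_{y'})=|\{w\in W:w[y]=y'\}|$.
\item[(b)] $P_y^\psi$ is a line, spanned by a function with support $\sB\dot w_0\sU$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Let $\alpha\in\Delta$. Since $\wt w_\alpha(1)\in K$, formula \eqref{E:str} gives
\[
\theta_y(\dot w_\alpha^{-1}z(u)\dot w_\alpha)=(\varpi,u)^{B_Q(\alpha^\vee,z)+B_Q(y,w_\alpha(z))}=\theta_{w_\alpha[y]}(z(u)).
\]
Thus ${}^w\theta_y=\theta_{w[y]}$ for all $w$. Now apply Mackey's formula to the Bruhat decomposition, noting that $\sB\cap\dot w\sB\dot w^{-1}$ is the product of $\sT$ and a $p$-group.

(b) Let $\varphi\in P_y^\psi$ and $w\ne w_0$. Choose $\alpha\in\Delta$ with $w\alpha>0$. Then $\varphi(\dot w)=\varphi(\dot wx_\alpha(u))=\psi(u/\varpi)\varphi(\dot w)$ for all $u\in O$, so $\varphi(\dot w)=0$. On $\sB\dot w_0\sU$ the factorization is unique, so $\varphi(\dot w_0)\in\tau_y$ is arbitrary and determines $\varphi$.
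\end{proof}

\subsection{Reduction of $\Wh(\Theta(\wt G,\chi))$ to the finite group}
Comparisons between $p$-adic and finite Whittaker models appear in \cite{BM,CS} and, for covers, in \cite{GW,GGK,Kar}. For $\Theta$ the comparison follows directly from \eqref{E:sandwich}.

\begin{lm}\label{L:Wh}
One has $\dim\Wh(\Theta)=\dim(\Theta^{K'_1})^\psi$.
\end{lm}

\begin{proof}
Consider the natural map $j_V:(V^{K'_1})^\psi\to V_{U,\psi}$, first for $V=I(\xi)$. By \eqref{E:dec} and Lemma \ref{L:finite}(b), evaluation at $\dot w_0$ identifies its source with $i(\xi)$. Each $f$ in the source is supported on $\wt B\dot w_0K'_1(U\cap K')$, which equals $\wt B\dot w_0(U\cap K')$ by the Iwahori factorization of $K'_1$. The integral in (F1) is therefore $\mathrm{vol}(U\cap K')f(\dot w_0)$, and $j_{I(\xi)}$ is bijective.

It follows that $j_\Theta$ is injective because $\Theta\subseteq I(\chi')$, and surjective because $\Theta$ is a quotient of $I(\chi)$.
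\end{proof}

From now on $\tau=i(\chi')$. By Lemma \ref{L:finite}(a), modules $P_y$ from different $W$-orbits have no common constituent. Hence
\[
\Theta^{K'_1}=\bigoplus_{\Or}\Theta_\Or,\qquad \Theta_\Or=\Theta^{K'_1}\cap\bigoplus_{y\in\Or}P_y,
\]
where $\Or$ runs over the orbits in $\XX$. Lemma \ref{L:Wh} becomes
\begin{equation}\label{E:sum}
\dim\Wh(\Theta)=\sum_{\Or}d_\Or(\chi),\qquad d_\Or(\chi)=\dim\Theta_\Or^\psi .
\end{equation}

\subsection{A rank-one relation}
For $\alpha\in\Delta$ and $b\in F^\times$ put
\[
t_\alpha(b)=\wt w_\alpha(b/\varpi)\,\dot w_\alpha^{-1}=(b,\varpi)^{Q(\alpha^\vee)}\,\wt h_\alpha(b),
\]
where the second equality comes from \eqref{E:str}. The definition of $\wt w_\alpha(b/\varpi)$ can be rewritten as
\begin{equation}\label{E:SL2}
x_{-\alpha}(-b^{-1})=x_\alpha(-b)\,t_\alpha(b)\,\dot w_\alpha\,x_\alpha(-b).
\end{equation}
From \eqref{E:str} and the formula for $\theta_y$ we get, for $m\in\Z$, $u\in O^\times$ and $v\in\tau_y$,
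\begin{equation}\label{E:t}
t_\alpha(\varpi^mu)\,v=(\varpi,u)^{Q(\alpha^\vee)(\angb{y_\rho}{\alpha}-m)}\,t_\alpha(\varpi^m)\,v,\qquad
t_\alpha(\varpi^{m+n_\alpha})\,v=\chi'_\alpha\cdot t_\alpha(\varpi^m)\,v .
\end{equation}
We now write out \eqref{E:kill}, splitting the integral in the familiar way of \cite{Cas} and \cite[\S I.3]{KP}.

\begin{lm}\label{L:rel}
Let $f\in\Theta^{K'_1}$, $\alpha\in\Delta$ and $y\in Y$. Define $k$ by $1\le k\le n_\alpha$ and $k\equiv\angb{y_\rho}{\alpha}\bmod n_\alpha$. Then for all $g\in\sG$,
\begin{equation}\label{E:rel}
t_\alpha(\varpi^k)\,f_y(g)=\sum_{u\in\kappa}f_{w_\alpha[y]}\big(x_{-\alpha}(u)\,\dot w_\alpha^{-1}g\big).
\end{equation}
\end{lm}

\begin{proof}
Let $g\in\wt{K'}$. Evaluating $T_{w_\alpha,\chi'}f=0$ at $\wt w_\alpha(1)g$ gives $\int_Ff(x_{-\alpha}(u)g)\,du=0$, in the sense of meromorphic continuation. To compute the integral, we twist $\tau$ by an unramified character of $T$ so that $|\chi'_\alpha|<1$, keeping $f|_{\wt{K'}}$ fixed.

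The range $u\in O$ contributes $q^{-1}\sum_{u\in\kappa}f(x_{-\alpha}(u)g)$. On the complement write $u=-b^{-1}$ with $b\in\p$, so that $du=|b|^{-2}db$. Here $x_\alpha(-b)$ lies in the normal subgroup $K'_1$ of $\wt{K'}$, so by \eqref{E:SL2} the integrand is $|b|\,t_\alpha(b)f(\dot w_\alpha g)$. The complement therefore contributes
\[
\sum_{y\in\XX}\ \sum_{m\ge1}\ \int_{O^\times}t_\alpha(\varpi^mu)\,f_y(\dot w_\alpha g)\,du
=\frac{1-q^{-1}}{1-\chi'_\alpha}\sum_{y\in\XX}t_\alpha(\varpi^{k})\,f_y(\dot w_\alpha g),
\]
with $k$ depending on $y$ as in the statement. Indeed, by \eqref{E:t} only $m=k,k+n_\alpha,k+2n_\alpha,\dots$ survive, and these terms form a geometric series.

At $\chi'_\alpha=q$ the factor in front is $-q^{-1}$. The term indexed by $y$ lies in $\tau_{y-k\alpha^\vee}=\tau_{w_\alpha[y]}$. Take components in this line and replace $g$ by $\dot w_\alpha^{-1}g$.
\end{proof}

\subsection{The lower and upper bounds}\label{S:bounds}

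\begin{prop}\label{P:embed}
For each orbit $\Or\subseteq\XX$ and each $y\in\Or$, the projection $\Theta_\Or\to P_y$ is injective and nonzero.
\end{prop}

\begin{proof}
By \eqref{E:rel}, the set of $y$ with $f_y=0$ is stable under the simple reflections. This proves injectivity.

For nonvanishing we use the averaging argument of Jacquet's lemma. Since $nY\subseteq Y_{Q,n}$, we may represent $y$ by an antidominant element of $Y$. Then $\s_y(K'_1\cap B^-)\s_y^{-1}\subseteq K$. The function
\[
f(g)=\int_{K'_1}f_0(g\gamma\,\s_y^{-1})\,d\gamma
\]
lies in $\Theta^{K'_1}$. As $K'_1=(K'_1\cap U)(K'_1\cap B^-)$, the integrand at $g=1$ is constantly $f_0(\s_y^{-1})$, which is a nonzero vector of $\tau_y$. So $f_y\ne0$.
\end{proof}

\begin{lm}\label{L:fixed}
Suppose that $d_\Or(\chi)\ne0$ and that $w_\alpha$ fixes $y\in\Or$ for some $\alpha\in\Delta$. With $k$ as in Lemma \ref{L:rel}, the element $t_\alpha(\varpi^k)$ is central in $\wt T$, and
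\begin{equation}\label{E:fixed}
\chi'(t_\alpha(\varpi^k))=\sum_{b\in\kappa^\times}(\varpi,b)^{kQ(\alpha^\vee)}\,\psi\big(\dot w_0^{-1}x_{-\alpha}(b)\dot w_0\big).
\end{equation}
\end{lm}

\begin{proof}
Centrality holds because $k\alpha^\vee\in Y_{Q,n}$. Take a nonzero $f\in\Theta_\Or^\psi$. By Proposition \ref{P:embed} and Lemma \ref{L:finite}(b), the support of $f_y$ is $\sB\dot w_0\sU$. Put $g=\dot w_0$ in \eqref{E:rel}. The term $u=0$ vanishes. For $u=-b^{-1}$, formula \eqref{E:SL2} gives $x_{-\alpha}(u)\dot w_\alpha^{-1}=x_\alpha(-b)t_\alpha(b)x_{-\alpha}(b)$. By \eqref{E:t}, the corresponding term is $f_y(\dot w_0)$ times the $b$-th summand of \eqref{E:fixed}. Cancel $f_y(\dot w_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Proposition \ref{P:embed} and Lemma \ref{L:finite}(b) give $d_\Or(\chi)\le1$ for every $\Or$.

If $\Or$ is free, then $P_y$ is irreducible by Lemma \ref{L:finite}(a). Hence $\Theta_\Or\simeq P_y$ and $d_\Or(\chi)=1$.

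If $\Or$ is not regular, then $n_\alpha\mid\angb{y_\rho}{\alpha}$ for some $y\in\Or$ and $\alpha\in\Delta$, since every root is conjugate to a simple one. Then $w_\alpha$ fixes $y$ in $\XX$, and $k=n_\alpha$. The left side of \eqref{E:fixed} is $\chi'_\alpha=q$, while the right side is a sum of $q-1$ roots of unity. Hence $d_\Or(\chi)=0$.

The theorem now follows from \eqref{E:sum} and \eqref{E:orbits}.
\end{proof}

\subsection{Dependence on the exceptional character}\label{S:dep}
Let $W_{\rm ex}=Y_{Q,n}\rtimes W$, so that $W_{\rm ex}/W_{\rm aff}=\Omega$. Let $y\in Y$ be regular, with orbit $\Or\subseteq\XX$, and let $S\subseteq W$ be the stabilizer of its class in $\XX$. The stabilizer of $y_\rho$ in $W_{\rm ex}$ is $\{(y-w[y],w):w\in S\}$, and it meets $W_{\rm aff}$ trivially. So $w\mapsto y-w[y]$ embeds $S$ in $\Omega$. Since $\Omega$ is abelian, the image $\Omega_\Or$ depends only on $\Or$.

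\begin{thm}\label{T:dep}
Let $\Or$ be a regular orbit. The exceptional characters $\chi$ with $d_\Or(\chi)=1$ form exactly one orbit under $\Hom(\Omega/\Omega_\Or,\C^\times)$.
\end{thm}

\begin{proof}
Fix an exceptional $\chi$ and write \eqref{E:rel} as $f_y=E_{\alpha,y}f_{w_\alpha[y]}$. Here $E_{\alpha,y}$ is an operator on $\tau$-valued functions on $\sG$ that commutes with right translations.

Let $\zeta\in\Hom(\Omega,\C^\times)$. Extend it to a character of $Y$, viewed as an unramified character of $T$. Since $W$ acts trivially on $\Omega$, we have $(\chi\zeta)'=\chi'\zeta$, and we may realize $i(\chi'\zeta)$ as $\tau\otimes\zeta$. This leaves the modules $P_y$ unchanged and multiplies the left side of \eqref{E:rel} by $\zeta(k\alpha^\vee)=\zeta(y-w_\alpha[y])$.

For each $w\in S$ choose one expression in simple reflections, and compose the corresponding relations. We obtain operators $E_w$, independent of $\zeta$, such that the image of $\Theta(\wt G,\chi\zeta)_\Or$ in $P_y$ lies in the submodule
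\[
P_y(\zeta)=\{\varphi\in P_y:\ E_w\varphi=\zeta(y-w[y])\,\varphi\ \text{ for all }w\in S\}.
\]
This submodule is nonzero by Proposition \ref{P:embed}, and it depends only on $\zeta|_{\Omega_\Or}$. All $|S|$ characters of $\Omega_\Or$ arise as such restrictions. The resulting $|S|$ submodules are linearly independent, being joint eigenspaces for distinct systems of eigenvalues.

On the other hand, the length of $P_y$ is at most $\dim\mathrm{End}_\sG(P_y)=|S|$. So these submodules are irreducible, $P_y$ is their direct sum, and $\Theta(\wt G,\chi\zeta)_\Or\simeq P_y(\zeta)$. Exactly one of them contains the line $P_y^\psi$.
\end{proof}

Now let $G$ be semisimple, so that there are $|\Omega|$ exceptional characters. Put
\[
\mathcal C=\{v\in Y\otimes\R:\ 0<\angb{v}{\beta}<n_\beta\text{ for all }\beta>0\},\qquad \Xi=\mathcal C\cap(\rho+Y).
\]
The group $W_{\rm aff}$ permutes its alcoves simply transitively, so the stabilizer of the alcove $\mathcal C$ in $W_{\rm ex}$ is a copy of $\Omega$. As $\rho+Y=-\rho+Y$, the map $y\mapsto y_\rho$ matches the regular orbits $\Or\subseteq\XX$ with the $\Omega$-orbits in $\Xi$, and $\Omega_\Or$ is the corresponding stabilizer. Theorem \ref{T:dep} thus takes the following form.

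\begin{cor}\label{C:count}
For semisimple $G$, the dimension of $\Wh(\Theta(\wt G,\chi))$ is a sum over the $\Omega$-orbits in $\Xi$. An orbit with $j$ points contributes $1$ for exactly $j$ exceptional characters, and $0$ for the others. In particular:
\begin{enumerate}
\item[(a)] if $\Omega$ is trivial, the dimension is $|\Xi|$;
\item[(b)] if $|\Xi|=1$, exactly one $\chi$ gives a distinguished representation;
\item[(c)] if $\Xi$ is empty or contains two free orbits, no $\chi$ does.
\end{enumerate}
\end{cor}

The remaining sections apply this corollary to prove Theorem \ref{T:2}.

\section{The $\mathrm A_r$, $r\ge1$ case}\label{S:A}
Here every $n_\beta$ equals $n$. Put $a_i=\angb{v}{\alpha_i}$ for $1\le i\le r$ and $a_0=n-\sum_{i\ge1}a_i$. Then $v\in\Xi$ if and only if $a_0,\dots,a_r$ are positive integers with $\sum_i i(a_i-1)\equiv0\bmod r+1$. Giving $i$ the multiplicity $a_i-1$ identifies $\Xi$ with the set of multisets in $\Z/(r+1)$ of size $l=n-r-1$ and sum zero.

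So $\Xi$ is empty for $n\le r$, and it is a single point for $n=r+1$ and $n=r+2$. This proves Theorem \ref{T:2} in type $\mathrm A_r$.

\begin{rmk}\label{R:A}
Larger $n$ can be treated as well. The group $\Omega$ has order $\gcd(n,r+1)$. It rotates $(a_0,\dots,a_r)$, so it acts on multisets by translations. For $l\ge2$, the multisets $\{0,\dots,0\}$ and $\{0,\dots,0,1,-1\}$ lie in distinct free orbits unless $(r+1,l)$ is $(2,2)$, $(2,4)$, $(3,3)$ or $(4,2)$. These four cases are as follows.
\[
\begin{array}{c|cccc}
(r,n)&(1,4)&(1,6)&(2,6)&(3,6)\\ \hline
\text{sizes of the orbits in }\Xi&2&2,\,1&3,\,1&2,\,1\\
\text{dimensions as $\chi$ varies}&1,\,1&1,\,2&1,\,1,\,2&1,\,2
\end{array}
\]
They are therefore the only cases with $n\ge r+3$ in which a distinguished theta representation exists.
\end{rmk}

\section{The $\mathrm C_r$, $r\ge2$ case}\label{S:C}
Take $Y=\Z^r$ and $Q(y)=\sum y_i^2$, so that $\rho+Y=(\frac12+\Z)^r$. The roots $\pm2e_i$ have $n_\beta=n$, and the roots $\pm e_i\pm e_j$ have $n_\beta=n/\gcd(n,2)$.

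\subsection{For $n$ odd}
We have $Y_{Q,n}=Y^{\sct}_{Q,n}=nY$, and $\mathcal C$ is given by $n/2>v_1>\dots>v_r>0$. The dimension is $|\Xi|=\binom{(n-1)/2}{r}$, which is $1$ exactly when $n=2r+1$.

\subsection{For $n=2m$ even}
Now $Y_{Q,n}=mY$, and $\Omega$ has order $2$, generated by the class of $me_r$. The alcove is given by $v_1>\dots>v_r>0$ and $v_1+v_2<m$, and $\Omega$ acts by $v_1\mapsto m-v_1$. Choose orbit representatives with $v_1\le m/2$. We find $\binom{\lfloor m/2\rfloor}{r}$ free orbits. Fixed points occur only for odd $m$, and then there are $\binom{\lfloor m/2\rfloor}{r-1}$ of them:
\[
\begin{array}{c|ccccc}
m&\le2r-2&2r-1&2r&2r+1&\ge2r+2\\ \hline
\text{free orbits}&0&0&1&1&\ge2\\
\text{fixed points}&0&1&0&r&
\end{array}
\]
Corollary \ref{C:count} settles every case except $m=2r+1$.

In that case, each fixed point is $W$-conjugate to a point $y_\rho$ with last coordinate $m/2$. If it contributes for $\chi$, then \eqref{E:fixed} holds with $\alpha=2e_r$ and $k=m$. The right side of \eqref{E:fixed} does not depend on the fixed point, and the two exceptional characters give opposite nonzero values to the left side. So all $r$ fixed points contribute for the same character, and the two dimensions are $1$ and $r+1$.

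\section{The $\mathrm B_r$, $r\ge3$ case}\label{S:B}
Take $Y=\{y\in\Z^r:\sum y_i\text{ even}\}$ with $B_Q$ the dot product, so that $\rho=(r,\dots,2,1)$. The roots $\pm e_i\pm e_j$ have $n_\beta=n$, and the roots $\pm e_i$ have $n_\beta=n/\gcd(n,2)$. Put $\rho'=\rho+e_1+e_2$.

\subsection{For $n$ odd}
We have $Y_{Q,n}=Y^{\sct}_{Q,n}=nY$, and $\mathcal C$ is given by $v_1>\dots>v_r>0$ and $v_1+v_2<n$. Thus $\Xi$ is empty for $n\le2r-1$, and it contains $\rho$ and $\rho'$ for $n\ge2r+3$. For $n=2r+1$ the integer points of $\mathcal C$ are $\rho$ and $\rho+e_1$, so $\Xi=\{\rho\}$.

\subsection{For $n=2m$ even}
The alcove is given by $m>v_1>\dots>v_r>0$. Thus $\Xi$ is empty for $m\le r$, and $\Xi=\{\rho\}$ for $m=r+1$.

Let $m\ge r+2$, so that $\rho,\rho'\in\Xi$. We have $Y^{\sct}_{Q,n}=n\Z^r$. If $rm$ is odd, then $\Omega$ is trivial and the dimension is at least $2$. If $rm$ is even, then $\Omega$ has order $2$, generated by the class of $(m,\dots,m)$, and it acts by $v\mapsto(m-v_r,\dots,m-v_1)$. This involution reverses the sequence of $r+1$ gaps
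\[
(m-v_1,\ v_1-v_2,\ \dots,\ v_{r-1}-v_r,\ v_r).
\]
The gap sequences of $\rho$ and $\rho'$ are $(m-r,1,\dots,1)$ and $(m-r-1,1,2,1,\dots,1)$. They lie in different orbits, and the first is not a palindrome. The second is a palindrome only for $r=4$ and $m=6$. Outside this case there are two free orbits.

For $r=4$ and $m=6$, the set $\Xi$ consists of the free orbit $\{(4,3,2,1),(5,4,3,2)\}$ and the fixed point $(5,4,2,1)$. The two dimensions are $1$ and $2$.

\begin{rmk}\label{R:B4}
In \cite[\S6.2.4]{Ga1} the orbit with $y_\rho=(1,\dots,r-2,r,r+1)$ is asserted to be $Y_{Q,n}$-free whenever $r\ge4$ and $m\ge r+2$ are even. This fails for $r=4$ and $m=6$, since
\[
(1,2,4,5)-(-5,-4,-2,-1)=(6,6,6,6)\in Y_{Q,12}.
\]
This accounts for the additional case in Theorem \ref{T:2}.
\end{rmk}

\section{The $\mathrm G_2$ case}\label{S:G}
The root and weight lattices of type $\mathrm G_2$ coincide. Hence $\Omega$ is trivial and $\rho+Y=Y$ is the coweight lattice. Let $a$ and $b$ be the values at $v$ of the long and the short simple root. Long roots have $n_\beta=n$, and short roots have $n_\beta=n/\gcd(n,3)$. So $\Xi$ is the set of pairs $(a,b)$ of positive integers with
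\[
2a+3b<n\quad\text{if }3\nmid n,\qquad\qquad a+2b<n/3\quad\text{if }3\mid n.
\]
The two smallest values of $2a+3b$ are $5$ and $7$, and those of $a+2b$ are $3$ and $4$. Each minimum is attained only at $(1,1)$. Hence $|\Xi|=1$ exactly for $n=7$ and $n=12$. This completes the proof of Theorem \ref{T:2}.

\end{document}
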